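\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bze}{\mathbf 0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal frequency conditions]{Optimal frequency conditions for convergence of perturbation series of monotone quasiperiodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

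\begin{abstract}
We find the optimal arithmetic conditions for convergence of the Rayleigh--Schr\"odinger series of Maryland-type quasiperiodic operators on $\ell^2(\Z^d)$. Kachkovskiy, Parnovski, and Shterenberg proved convergence for Diophantine frequencies. For their class of Lipschitz-type potentials, we show that the necessary and sufficient condition is an exponential lower bound on products of small denominators over connected subsets of the lattice. It holds for all Bryuno frequencies and, for $d=1$, is equivalent to $\beta(\omega)<\infty$. For meromorphic potentials, the eigenvalue series converges for all frequencies in a common disk, and the optimal condition for the eigenvector series is $\beta(\omega)<\infty$ in every dimension. For $d\ge2$, the two conditions are different.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the operators
\begin{equation}\label{eq_h}
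(H(x)\psi)(\bn)=\ep\sum_{\bm\in\Z^d}\varphi_{\bn-\bm}\psi(\bm)+f(x+\bn\cdot\omega)\psi(\bn)
\end{equation}
on $\ell^2(\Z^d)$. We write $|\bn|$ for the $\ell^1$-norm of a lattice vector and $\|t\|=\dist(t,\Z)$. The numbers $1,\omega_1,\ldots,\omega_d$ are rationally independent. The hopping is non-zero, self-adjoint, and of finite range $R\in\mathbb N$:
$$
\varphi_{\bze}=0,\qquad\varphi_{-\bn}=\overline{\varphi_\bn},\qquad\varphi_\bn=0\ \text{ for }|\bn|>R.
$$
Convolution with $\varphi$ is denoted by $\Phi$. If $\varphi$ is the indicator function of $\{|\bn|=1\}$, we write $\Phi=\Delta$. The real function $f$ is $1$-periodic, is continuous on $(-1/2,1/2)$, and tends to $\pm\infty$ at the endpoints $\pm1/2$. A phase $x$ is {\it admissible} if $x\notin1/2+\Z+\Z^d\cdot\omega$. The strength of individual small denominators is measured by
$$
\beta(\omega)=\limsup_{|\bn|\to\infty}\frac1{|\bn|}\log\frac1{\|\bn\cdot\omega\|}.
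$$

The basic example is the Maryland model $f(x)=\tan\pi x$, solved in \cite{GFP,FP,Simon}. Its arithmetic transitions for $d=1$ were described in \cite{JL}. Bellissard, Lima, and Scoppola \cite{BLS} proved localization for meromorphic monotone $f$, Diophantine $\omega$, and small $\ep$ by a KAM scheme. Kachkovskiy, Parnovski, and Shterenberg \cite{KPS1} then found that, although the eigenvalues are dense, the Rayleigh--Schr\"odinger series themselves converge. Their theorem requires $\|\bn\cdot\omega\|\ge C|\bn|^{-\tau}$, and covers both meromorphic $f$ and a class of $f$ defined by bounds on the first derivative.

Later work extended localization, by methods which do not give convergence of the series. For $d=1$, monotone potentials and frequencies with $\beta(\omega)>0$ are treated by Jitomirskaya and Kachkovskiy \cite{JK} and, with long-range hopping, by Cao \cite{Cao}. For $d\ge2$, possibly discontinuous monotone potentials are treated in \cite{CSZ,KPS2,CSW}. The weakest arithmetic condition known to us there is $\|\bn\cdot\omega\|\ge\exp(-C|\bn|^\gamma)$ with $\gamma<1$, from \cite{KPS2}. Infinite smoothness in $\ep$ for sawtooth-type potentials and Diophantine frequencies is obtained in \cite{KPS3}.

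In the present paper, we replace the Diophantine condition in both cases of \cite{KPS1} by conditions that cannot be weakened. Exact statements are given in the next section.
\begin{itemize}
\item For the general class of \cite{KPS1}, the series converge if
$$
\prod_{\bn\in S\setminus\{\bze\}}\|\bn\cdot\omega\|\ge c^{|S|}\quad\text{for some $c>0$ and all finite connected }S\ni\bze,
$$
see Theorem \ref{th_main}. If this fails, the eigenvector series diverges for some potentials of the same class, see Theorem \ref{th_div}.
\item For meromorphic $f$, the eigenvalue series converges without any arithmetic condition. The eigenvector series converges if $\beta(\omega)<\infty$, and this is again optimal, see Theorem \ref{th_mero}.
\end{itemize}
For $d\ge2$, the second condition is strictly weaker than the first. In fact, there are frequencies with $\beta(\omega)=0$ for which a single corner in the graph of $f$ destroys convergence. As a by-product, we obtain Anderson localization on $\Z^d$ for all Bryuno frequencies and, for meromorphic $f$, whenever $\beta(\omega)<\infty$. Our potentials are more regular than those of \cite{CSZ,KPS2,CSW}, and for $d=1$ the new assertion is the convergence rather than the localization.

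To prove Theorem \ref{th_main}, we perform Gaussian elimination over the ring of formal power series, in the order of decreasing $\|\bn\cdot\omega\|$. Each pivot is estimated by comparison with a translate of the eigenvector. This is a resummed form of the cancellation between translated loops discovered in \cite{KPS1}, which has a predecessor in \cite{Eliasson}. Comparison of Schur complements is also used in \cite{CSZ,CSW}. We then apply Feenberg's expansion over self-avoiding paths \cite{Feenberg}; related expansions, combined with Hadamard's inequality, appear in \cite{BJ,Cao}. The main new observation is that the weight of a path is a minor of the Green's function, in whose Cauchy--Binet expansion {\it each pivot occurs at most once}.

Theorem \ref{th_mero} is proved differently. We reduce the problem, without small denominators, to a scalar cohomological equation. For the Maryland model, such a reduction is the classical explicit solution \cite{GFP,FP,Simon}. Finally, the use of polynomial dependence on a parameter in the proof of Theorem \ref{th_div} is an idea taken from the work of P\'erez-Marco \cite{PM}.

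\section{Rayleigh--Schr\"odinger perturbation series and main results}
\subsection{The perturbation series}
Fix an admissible phase $x_0$ and put
$$
F(t)=f(x_0+t)-f(x_0),\qquad V_\bn=F(\bn\cdot\omega).
$$
Let $V$ be the operator of multiplication by $V_\bn$, and let $\{e_\bn\}$ be the standard basis. Assume that $V_\bn\ne0$ for $\bn\ne\bze$. Then there are unique formal series
$$
\mu=\sum_{k\ge1}\lambda_k\ep^k,\qquad\psi=e_\bze+\sum_{k\ge1}\psi_k\ep^k,\qquad\psi_k(\bze)=0,
$$
such that $(V+\ep\Phi)\psi=\mu\psi$. Indeed, with $\psi_0=e_\bze$, this equation amounts to the recursion
\begin{equation}\label{eq_rec}
\lambda_k=(\Phi\psi_{k-1})(\bze),\qquad\psi_k(\bn)=\frac1{V_\bn}\Big(\sum_{j=1}^{k-1}\lambda_j\psi_{k-j}(\bn)-(\Phi\psi_{k-1})(\bn)\Big),\quad\bn\ne\bze.
\end{equation}
We call $f(x_0)+\mu$ the {\it eigenvalue series} and $\psi$ the {\it eigenvector series} at $x_0$. The vector $\psi_k$ is supported in $\{|\bn|\le kR\}$. The numbers $\lambda_k$ are real, since $\langle(V+\ep\Phi)\psi,\psi\rangle=\mu\langle\psi,\psi\rangle$ and both inner products are series with real coefficients. We say that the eigenvector series {\it diverges} if $\limsup\|\psi_k\|_1^{1/k}=\infty$.

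\subsection{Conditions on the potential and the frequency}
\begin{defn}\label{def_reg}
Let $L\ge1$. The function $f$ is {\it $L$-regular at $x_0$} if there is $D\ge1$ such that, with $\rho(t)=\min\{1,D\|t\|\}$,
\begin{align}
|F(t)|&\ge L^{-1}\rho(t),\label{eq_r1}\\
|F(t)-F(t')|&\le L\rho(t-t')(1+|F(t)|)(1+|F(t')|)\label{eq_r2}
\end{align}
whenever the values of $F$ are finite.
\end{defn}
No estimate below depends on $D$, which is large when $x_0$ is close to a singularity of $f$.

\begin{rem}\label{rem_creg}
The hypothesis of the general theorem in \cite[Sections 5.1, 5.4]{KPS1} is {\it $C_{\rm reg}$-regularity with $D=D_{\min}\ge1$}. It means that $\{|F|<2\}$ is an arc on which $D\le F'\le C_{\rm reg}D$, and that $|(1/F)'|\le C_{\rm reg}D$ on the arc $\{|F|\ge1\}$, where $1/F=0$ at the singularity and the inequalities are imposed on all derivative numbers.

This implies $L$-regularity with $L=\max\{2,C_{\rm reg}\}$. The bound \eqref{eq_r1} is immediate. The function $q=1/(F+i)$ satisfies $|q|\le1$ and is Lipschitz on $\R/\Z$ with constant $C_{\rm reg}D$. Now \eqref{eq_r2} follows from $|F(t)-F(t')|=|q(t)-q(t')|\,|F(t)+i|\,|F(t')+i|$.
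\end{rem}

Connectedness in $\Z^d$ will always refer to nearest neighbors. Define
\begin{equation}\label{eq_K}
K(\omega)=\sup_S\Big(\prod_{\bn\in S\setminus\{\bze\}}\frac1{\|\bn\cdot\omega\|}\Big)^{\frac1{|S|-1}},\qquad K_0(\omega)=\sup_{\bn\ne\bze}\|\bn\cdot\omega\|^{-1/|\bn|},
\end{equation}
where $S$ runs over finite connected sets with $\bze\in S$ and $|S|\ge2$. The first quantity is a deterministic analogue of the greedy lattice animals of \cite{CGGK}. Taking for $S$ a shortest path from $\bze$ to $\bn$, we get $2\le K_0(\omega)\le K(\omega)$. Also, $K_0(\omega)<\infty$ if and only if $\beta(\omega)<\infty$.

\subsection{Summary of the main results}
\begin{thm}\label{th_main}
Let $K=K(\omega)<\infty$, and let $f$ be $L$-regular at an admissible phase $x_0$. There exists $c=c(d,L,R,\|\varphi\|_1)>0$ such that, with $r=cK^{-2R}$,
$$
\sum_{k\ge1}|\lambda_k|r^k\le1,\qquad\sum_{k\ge1}\|\psi_k\|_1r^k\le1.
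$$
\end{thm}

\begin{thm}\label{th_div}
There is a family $f_a$, $a\in(-1,1)$, with the following properties. Each $f_a$ is increasing on $(-1/2,1/2)$, is real analytic there except at one point $x_a$, and satisfies the hypothesis in Remark $\ref{rem_creg}$ at all points, with $C_{\rm reg}$ depending only on $a$. If $\Phi=\Delta$ and $K(\omega)=\infty$, then, for almost every $a$, the phase $x_a$ is admissible and the eigenvector series for $f_a$ at $x_a$ diverges.
\end{thm}

\begin{thm}\label{th_mero}
Suppose that $f$ extends meromorphically to a neighborhood of $\R$ and $f'>0$ on $(-1/2,1/2)$. There exists $r=r(f,\|\varphi\|_1)>0$ such that, for every $\omega$ and every admissible $x_0$, we have:
\begin{enumerate}
\item $\sum_{k\ge1}|\lambda_k|r^k\le1$.
\item If $\beta(\omega)<\infty$, then $\sum_{k\ge1}\|\psi_k\|_1\big(rK_0(\omega)^{-R}\big)^k\le1$.
\end{enumerate}
On the other hand, if $\beta(\omega)=\infty$, $f(x)=\tan\pi x$, and $\Phi=\Delta$, then the eigenvector series diverges for almost every $x_0$.
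\end{thm}
The condition $f'>0$ is also the one under which \cite[Section 5.1]{KPS1} reduces the meromorphic case to the general one. The last assertion of Theorem \ref{th_mero} is a consequence of the classical solution of the Maryland model, and is included to show that (2) is sharp.

\begin{cor}\label{cor_loc}
Suppose that either $K(\omega)<\infty$ and $f$ is $L$-regular at every point, or $\beta(\omega)<\infty$ and $f$ is as in Theorem $\ref{th_mero}$. Let $r_*$ be the radius in the corresponding bound on the eigenvector series. There exists $c=c(d,R)\in(0,1)$ such that, for real $|\ep|\le cr_*$ and every admissible $x$, the series at the phases $x+\bn\cdot\omega$, translated by $\bn\in\Z^d$, converge to a complete orthogonal system of eigenvectors $\psi^{[\bn]}$ of $H(x)$. Moreover, $\psi^{[\bn]}(\bn)=1$ and $|\psi^{[\bn]}(\bm)|\le(|\ep|/r_*)^{|\bm-\bn|/R}$.
\end{cor}

The last result locates the condition $K(\omega)<\infty$ among the standard ones. Let $\alpha_j=\min\{\|\bn\cdot\omega\|\colon0<|\bn|\le2^j\}$. The {\it Bryuno condition} \cite{Bryuno} is $\sum_j2^{-j}\log(1/\alpha_j)<\infty$. It follows from the condition of \cite{KPS2}, and hence from the Diophantine one.
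\begin{prop}\label{prop_arith}
\begin{enumerate}
\item The Bryuno condition implies $K(\omega)<\infty$.
\item For $d=1$, we have $K(\omega)<\infty$ if and only if $\beta(\omega)<\infty$.
\item For every $d\ge2$, there is $\omega$ with $\beta(\omega)=0$ and $K(\omega)=\infty$.
\end{enumerate}
\end{prop}

\section{Representation of the series in terms of self-avoiding paths}
\subsection{Elimination of lattice points}
In this section, all scalars belong to $\mathbb C[[\ep]]$, and a bar denotes conjugation of the coefficients. Call a matrix indexed by a subset of $\Z^d$ {\it local} if the coefficient of $\ep^k$ in its $(\bm,\bn)$ entry vanishes for $|\bm-\bn|>kR$. Local matrices form a ring. If the constant term of a local matrix is diagonal with non-zero diagonal entries, then the Neumann series provides a local inverse. All sums below are finite at each order in $\ep$.

Let $\mu$ and $\psi$ be the series from Section 2.1. The matrix
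$$
M=V+\ep\Phi-\mu
$$
is local and Hermitian, and $M\psi=0$. For $A\subset\Z^d\setminus\{\bze\}$, its restriction $M_A$ has a local inverse $G_A$.

Fix a total order $\prec$ on $\Z^d$ such that
$$
\bn\prec\bm\quad\text{implies}\quad\|\bn\cdot\omega\|\ge\|\bm\cdot\omega\|.
$$
The origin is its largest element. Let $A_\bm=\{\bn\colon\bn\prec\bm\}$, and define
\begin{equation}\label{eq_u}
u_\bm=e_\bm-\ep G_{A_\bm}(\Phi e_\bm)|_{A_\bm},\qquad p_\bm=(Mu_\bm)(\bm).
\end{equation}
Thus $u_\bm$ is the unique vector supported in $A_\bm\cup\{\bm\}$ such that $u_\bm(\bm)=1$ and $Mu_\bm=0$ on $A_\bm$. In particular, $u_\bze=\psi$. We call $p_\bm$ the {\it pivot} at $\bm$. For $\bm\ne\bze$, it equals $V_\bm+O(\ep)$ and is therefore invertible.

\subsection{Three identities}
\begin{lem}\label{lem_pivot}
For $\bm\ne\bze$,
$$
p_\bm-V_\bm=\sum_{\bn\prec\bm}(V_\bn-V_{\bn-\bm})\overline{\psi(\bn-\bm)}\,u_\bm(\bn)-\sum_{\bn\succ\bm}\overline{\psi(\bn-\bm)}\,\ep(\Phi u_\bm)(\bn).
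$$
\end{lem}
\begin{proof}
Let $\chi(\bn)=\psi(\bn-\bm)$. Since $\Phi$ commutes with translations and $M\psi=0$, we have $(M\chi)(\bn)=(V_\bn-V_{\bn-\bm})\chi(\bn)$. As $M$ is Hermitian,
$$
\sum_\bn\overline{\chi(\bn)}(Mu_\bm)(\bn)=\sum_\bn(V_\bn-V_{\bn-\bm})\overline{\chi(\bn)}u_\bm(\bn).
$$
On the left, $(Mu_\bm)(\bn)$ equals $0$, $p_\bm$, or $\ep(\Phi u_\bm)(\bn)$, according as $\bn\prec\bm$, $\bn=\bm$, or $\bn\succ\bm$. On the right, the term $\bn=\bm$ equals $V_\bm$, and the terms $\bn\succ\bm$ vanish.
\end{proof}

By a {\it path of length $k\ge1$ from $\bm$ to $\bn$} we mean a sequence $\gamma=(\gamma_0,\ldots,\gamma_k)$ of distinct lattice points such that $\gamma_0=\bm$, $\gamma_k=\bn$, and $\gamma_j\prec\bm$, $|\gamma_j-\gamma_{j-1}|\le R$ for $j\ge1$. Its {\it weight} is
$$
\mathcal D(\gamma)=\det\big[G_{A_\bm}(\gamma_i,\gamma_j)\big]_{i,j=1}^k.
$$

\begin{lem}[Feenberg's expansion]\label{lem_path}
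For $\bn\prec\bm$,
$$
u_\bm(\bn)=\sum_{k\ge1}(-\ep)^k\sum_\gamma\mathcal D(\gamma)\prod_{j=1}^k\varphi_{\gamma_j-\gamma_{j-1}},
$$
where the inner sum is over paths of length $k$ from $\bm$ to $\bn$.
\end{lem}
\begin{proof}
Let $\ba\in A\subset\Z^d\setminus\{\bze\}$ and $A'=A\setminus\{\ba\}$. For $\bn,\bb\in A'$, block inversion gives
\begin{gather}
G_A(\bn,\ba)=-\ep G_A(\ba,\ba)\sum_{\ba'\in A'}G_{A'}(\bn,\ba')\varphi_{\ba'-\ba},\label{eq_b1}\\
G_{A'}(\bn,\bb)=G_A(\bn,\bb)-G_A(\bn,\ba)G_A(\ba,\ba)^{-1}G_A(\ba,\bb).\label{eq_b2}
\end{gather}
Start from $u_\bm(\bn)=-\ep\sum_{\gamma_1\prec\bm}G_{A_\bm}(\bn,\gamma_1)\varphi_{\gamma_1-\bm}$, and apply \eqref{eq_b1} repeatedly to every term whose last point differs from $\bn$. Each step produces a factor $\ep$, so the process terminates at each order. We obtain the stated formula with $\mathcal D(\gamma)$ replaced by
$$
\prod_{j=1}^kG_{A_\bm\setminus\{\gamma_1,\ldots,\gamma_{j-1}\}}(\gamma_j,\gamma_j).
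$$
By \eqref{eq_b2}, these factors are the successive pivots in Gaussian elimination of the matrix defining $\mathcal D(\gamma)$. Hence their product is $\mathcal D(\gamma)$.
\end{proof}

\begin{lem}\label{lem_minor}
For a path $\gamma$ of length $k$ starting at $\bm$,
$$
\mathcal D(\gamma)=\sum_{\substack{\bn_1,\ldots,\bn_k\prec\bm\\ \text{\rm distinct}}}\det\big[\overline{u_{\bn_i}(\gamma_j)}\big]_{i,j=1}^k\prod_{i=1}^k\frac{u_{\bn_i}(\gamma_i)}{p_{\bn_i}}.
$$
\end{lem}
\begin{proof}
Let $A=A_\bm$, and let $U$ be the matrix on $A$ with columns $u_\bn$, $\bn\in A$. It is local and has constant term $I$, so it is invertible. The $(\bn,\bn')$ entry of $U^*M_AU$ is $\sum_\ba\overline{u_\bn(\ba)}(Mu_{\bn'})(\ba)$. It vanishes for $\bn\prec\bn'$, since then $u_\bn$ is supported in $A_{\bn'}$. It vanishes for $\bn\succ\bn'$ by Hermitian symmetry, and equals $p_\bn$ for $\bn=\bn'$. Therefore,
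$$
G_A(\ba,\bb)=\sum_{\bn\prec\bm}u_\bn(\ba)\,p_\bn^{-1}\,\overline{u_\bn(\bb)}.
$$
Substitute this into each row of $\mathcal D(\gamma)$ and use multilinearity. Terms with repeated points $\bn_i$ contain a determinant with two equal rows, and vanish.
\end{proof}

\section{Convergence of the perturbation series}
\subsection{The inductive estimate}
We now work under the assumptions of Theorem \ref{th_main}. Let $\sigma(t)=\sum_{\bn\ne\bze}t^{|\bn|}$, and choose $\theta=\theta(d,L)\in(0,1)$ with $\sigma(\theta)=1/(22L^2)$. Put
\begin{equation}\label{eq_param}
\eta=\frac\theta K,\qquad r=\frac{\eta^R}{32LK^R\|\varphi\|_1},\qquad\rho_\bn=\rho(\bn\cdot\omega)\ge\|\bn\cdot\omega\|.
\end{equation}
For a scalar series $a=\sum a_k\ep^k$, let $[a]_N=\sum_{k\le N}|a_k|r^k$. This seminorm is submultiplicative, and $[\ep^ka]_{N+1}\le r^k[a]_N$ for $k\ge1$.

\begin{prop}\label{prop_ind}
For all $N\ge0$ and $\bm,\bn\in\Z^d$,
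\begin{equation}\label{eq_ind}
[u_\bm(\bn)]_N\le\eta^{|\bn-\bm|}.
\end{equation}
\end{prop}
\begin{proof}
The case $N=0$ holds because $u_\bm=e_\bm+O(\ep)$. Assume \eqref{eq_ind} for some $N$ and all $\bm,\bn$. We pass to $N+1$ in three steps.

{\it Step 1: the pivots.} Since $r\|\varphi\|_1\le\eta^R$, the induction assumption gives
\begin{equation}\label{eq_phiu}
[\ep(\Phi u_\bm)(\bn)]_N\le\eta^R\,\eta^{\max\{0,|\bn-\bm|-R\}}\le\eta^{|\bn-\bm|}.
\end{equation}
In particular, $\mu=\ep(\Phi u_\bze)(\bze)$ satisfies $[\mu]_N\le1$. For $\bn\prec\bm$, we have $V_\bn u_\bm(\bn)=\mu u_\bm(\bn)-\ep(\Phi u_\bm)(\bn)$, and therefore
\begin{equation}\label{eq_vu}
(1+|V_\bn|)[u_\bm(\bn)]_N\le3\eta^{|\bn-\bm|}.
\end{equation}

Let $\bm\ne\bze$. By \eqref{eq_r2},
$$
|V_\bn-V_{\bn-\bm}|\le L\rho_\bm(1+|V_\bn|)(1+|V_{\bn-\bm}|).
$$
Apply \eqref{eq_vu} to $u_\bm(\bn)$ and to $\psi(\bn-\bm)=u_\bze(\bn-\bm)$. The first sum in Lemma \ref{lem_pivot} then has seminorm at most $9L\rho_\bm\sigma(\eta^2)\le9L\rho_\bm\sigma(\theta)$. In the second sum, $\bn\succ\bm$ implies
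$$
K^{-|\bn-\bm|}\le\|(\bn-\bm)\cdot\omega\|\le2\|\bm\cdot\omega\|\le2\rho_\bm.
$$
By \eqref{eq_ind} and \eqref{eq_phiu}, the corresponding term has seminorm at most $\eta^{|\bn-\bm|}\le2\rho_\bm\theta^{|\bn-\bm|}$. Adding these bounds and using \eqref{eq_r1}, we get
$$
[p_\bm-V_\bm]_N\le11L\rho_\bm\sigma(\theta)=\frac{\rho_\bm}{2L}\le\frac{|V_\bm|}2.
$$
The Neumann series now yields
\begin{equation}\label{eq_pinv}
[p_\bm^{-1}]_N\le\frac2{|V_\bm|}\le\frac{2L}{\|\bm\cdot\omega\|},\qquad\bm\ne\bze.
\end{equation}

{\it Step 2: the weights.} Let $\gamma$ be a path of length $k$ starting at any $\bm\in\Z^d$, and consider one term in Lemma \ref{lem_minor}. Since the points $\gamma_j$ are distinct, the determinant in that term has seminorm at most
$$
\prod_{i=1}^k\sum_{j=1}^k\eta^{|\gamma_j-\bn_i|}\le(1+\sigma(\eta))^k\le2^k.
$$
For each $i$, join $\gamma_{i-1}$ to $\gamma_i$, and $\gamma_i$ to $\bn_i$, by shortest nearest-neighbor walks. Their union $S$ is connected, contains $\bm,\bn_1,\ldots,\bn_k$, and satisfies
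$$
|S|-1\le kR+\sum_i|\gamma_i-\bn_i|.
$$
Since $\bn_i\prec\bm$, we have $\|(\bn_i-\bm)\cdot\omega\|\le2\|\bn_i\cdot\omega\|$. The points $\bn_i-\bm$ are distinct non-zero elements of the connected set $S-\bm\ni\bze$. Hence \eqref{eq_pinv} and the definition \eqref{eq_K} of $K$ give
$$
\prod_{i=1}^k[p_{\bn_i}^{-1}]_N\le(4L)^kK^{|S|-1}\le(4LK^R)^k\prod_{i=1}^kK^{|\gamma_i-\bn_i|}.
$$
Multiplying by $[u_{\bn_i}(\gamma_i)]_N\le\eta^{|\gamma_i-\bn_i|}$ and summing over $\bn_1,\ldots,\bn_k$, we obtain
\begin{equation}\label{eq_weight}
[\mathcal D(\gamma)]_N\le2^k(4LK^R)^k(1+\sigma(\theta))^k\le(16LK^R)^k.
\end{equation}

{\it Step 3: the paths.} For $\bn\succeq\bm$, there is nothing to prove. For $\bn\prec\bm$, every path from $\bm$ to $\bn$ has length at least $k_0=\lceil|\bn-\bm|/R\rceil\ge1$. By Lemma \ref{lem_path}, \eqref{eq_weight}, and \eqref{eq_param},
$$
[u_\bm(\bn)]_{N+1}\le\sum_{k\ge k_0}\big(16LK^Rr\|\varphi\|_1\big)^k=\sum_{k\ge k_0}\Big(\frac{\eta^R}2\Big)^k\le\eta^{Rk_0}\le\eta^{|\bn-\bm|}.\qedhere
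$$
\end{proof}

\subsection{The main result}
\begin{proof}[Proof of Theorem $\ref{th_main}$]
The radius in \eqref{eq_param} has the form $cK^{-2R}$. Take $\bm=\bze$ in \eqref{eq_ind}, sum over $\bn\ne\bze$, and let $N\to\infty$. This gives $\sum_{k\ge1}\|\psi_k\|_1r^k\le\sigma(\eta)\le1$. The bound $[\mu]_N\le1$ was obtained in Step 1.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor_loc}$]
Choose $c$ so that $\sum_{k\ge1}(2kR+1)^dc^k\le1/2$. By covariance and absolute convergence, $\psi^{[\bn]}$ solves the eigenvalue equation for $H(x)$ at every lattice point, with some real eigenvalue $E_\bn(\ep)$. The equation shows that $\psi^{[\bn]}$ belongs to the domain of $H(x)$. The decay estimate follows from $\psi_k(\bm)=0$ for $k<|\bm|/R$.

Let $\Psi$ be the matrix with columns $\psi^{[\bn]}$. At every admissible phase, $|\psi_k(\bm)|\le r_*^{-k}$. The Schur test therefore gives $\|\Psi-I\|\le1/2$. Thus $\Psi$ is invertible, and the system is complete. Finally,
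$$
(E_\bn(\ep)-E_\bm(\ep))\langle\psi^{[\bn]},\psi^{[\bm]}\rangle=0.
$$
Both factors are real analytic in $\ep\in(-r_*,r_*)$. For $\bm\ne\bn$, the first does not vanish at $\ep=0$, so the second vanishes identically.
\end{proof}

\section{The case of meromorphic potentials}
In Sections 5.1 and 5.2, $f$ is as in Theorem \ref{th_mero}, and all positive constants $c,C,\kappa$ depend only on $f$.

\subsection{Separating the singular part}
Let $E=f(x_0)$ and $s=2\pi i/f'(x_0)$. Define the periodic function $g$ by
\begin{equation}\label{eq_g}
\frac1{F(t)}=\frac s{e^{2\pi it}-1}+g(t),\qquad g(t)=\sum_{j\in\Z}g_je^{2\pi ijt}.
\end{equation}
It is analytic near $\R$. The following bound is uniform even when $x_0$ approaches a multiple pole.

\begin{lem}\label{lem_g}
We have $|s|\le C$ and $\sum_j|g_j|e^{\kappa|s||j|}\le C$.
\end{lem}
\begin{proof}
Let $\nu$ be the order of the pole at $1/2$, and let $\delta(z)=\dist(z,1/2+\Z)$. In a fixed strip around $\R$,
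$$
1+|f(z)|\asymp\delta(z)^{-\nu},\qquad|f''(z)|\le C\delta(z)^{-\nu-2},\qquad f'(x)\ge c\delta(x)^{-\nu-1}\ \text{ for real }x.
$$
Put $b=(1+|E|)^{-1/\nu}\le1$. Then $\delta(x_0)\asymp b$, and so $|s|\le Cb^{\nu+1}$. We claim that, for $y=c_2b$ with a small $c_2$, the function $f-E$ has no non-real zeros in $|\im z|\le y$, and that $|f-E|\ge cb^{-\nu}$ on $|\im z|=y$.

Choose $c_1$ so that $\delta(z)\le c_1b$ implies $|f(z)|\ge2b^{-\nu}$. Both claims hold at such points. Now let $z=x+iv$ with $\delta(z)>c_1b$ and $|v|\le y$. If $c_2$ is small compared to $c_1$, Taylor's formula gives
$$
|\im f(z)|\ge|v|f'(x)-Cv^2\delta(x)^{-\nu-2}\ge c|v|\delta(x)^{-\nu-1}.
$$
This excludes non-real zeros. For any fixed $C_1\ge1$, it also proves the second claim when $\delta(x)\le C_1b$. If $\delta(x)>C_1b$, then $b<1/2$, and so $|E|\ge b^{-\nu}/2$. For large $C_1$, we also have $|f(z)|\le b^{-\nu}/4$, which completes the proof of the claim.

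It follows that $g$ is holomorphic for $|\im t|\le y$, and $|g|\le Cb^\nu+C|s|/y\le Cb^\nu$ on the boundary of this strip. Hence $|g_j|\le Cb^\nu e^{-2\pi y|j|}$. Choose $\kappa$ so that $\kappa|s|\le\pi y$. The sum in the statement is then at most $Cb^\nu/y\le C$.
\end{proof}

\subsection{An equation without small denominators}
Consider formal series $a=\sum_{k\ge0}a_k\ep^k$, where $a_k\colon\Z^d\to\mathbb C$ is supported in $\{|\bn|\le kR\}$. With convolution as the product, they form a commutative algebra $\mathcal A$ with unit $1=e_\bze$. Scalar series are identified with multiples of the unit. Exponentials and logarithms below are taken in $\mathcal A$. The possibly infinite norm
$$
\|a\|_{(r)}=\sum_k\|a_k\|_1r^k
$$
is submultiplicative. The map $(Ta)(\bn)=e^{2\pi i\bn\cdot\omega}a(\bn)$ is an isometric automorphism of $\mathcal A$.

Given $z\in\mathcal A$ with $z_0=0$, write $z=\zeta-\mu$, where $\mu$ is a scalar series and $\zeta(\bze)=0$. We will identify $\mu$ with the series from Section 2.1 shortly. Define $w\in\mathcal A$ by
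\begin{equation}\label{eq_w}
w(\bze)=0,\qquad w(\bn)=\frac{s\zeta(\bn)}{e^{2\pi i\bn\cdot\omega}-1}\quad(\bn\ne\bze),
\end{equation}
so that $Tw-w=s\zeta$. Put
$$
\xi=\frac{e^{s\zeta}-1}s,\qquad\Gamma=\sum_{j\in\Z}g_j\,e^{T^jw-w}\,T^j\xi.
$$
The series $w$ contains small denominators, but $T^jw-w$ does not: it is a sum of $|j|$ terms of the form $\pm sT^l\zeta$.

\begin{lem}\label{lem_fix}
If $r\|\varphi\|_1\le c$, there exists $z$ such that
\begin{equation}\label{eq_fix}
\xi=(\mu-\ep\varphi)(1+\Gamma)
\end{equation}
and $\|z\|_{(r)}+\|\Gamma\|_{(r)}\le Cr\|\varphi\|_1$. Moreover, $\mu$ and $\psi=\tilde\psi/\tilde\psi(\bze)$, where $\tilde\psi=e^w(1+\Gamma)$, are the series from Section $2.1$.
\end{lem}
\begin{proof}
Equation \eqref{eq_fix} can be written as
$$
z=-\ep\varphi+\mathcal N(z),\qquad\mathcal N(z)=\zeta-\xi+(\mu-\ep\varphi)\Gamma.
$$
Note that $\|z\|_{(r)}=\|\zeta\|_{(r)}+\|\mu\|_{(r)}$. If this number is at most $\min\{1,\kappa\}$, then Lemma \ref{lem_g} gives
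$$
\|\xi-\zeta\|_{(r)}\le C\|z\|_{(r)}^2,\qquad\|\Gamma\|_{(r)}\le\sum_j|g_j|e^{\kappa|s||j|}\|\xi\|_{(r)}\le C\|z\|_{(r)}.
$$
Thus $\|\mathcal N(z)\|_{(r)}\le C\|z\|_{(r)}(\|z\|_{(r)}+r\|\varphi\|_1)$. For small $r\|\varphi\|_1$, the map $z\mapsto-\ep\varphi+\mathcal N(z)$ therefore preserves the ball $\|z\|_{(r)}\le2r\|\varphi\|_1$. The coefficient of $\ep^k$ in $\mathcal N(z)$ depends only on $z_1,\ldots,z_{k-1}$. Hence the iterates of $z=0$ stabilize at each order, and their limit is a solution in the same ball.

Let $Y=e^w\xi$. Then $sY=Te^w-e^w$, that is,
$$
sY(\bn)=(e^{2\pi i\bn\cdot\omega}-1)\,(e^w)(\bn).
$$
In particular, $Y(\bze)=0$. Also, $e^w\Gamma=\sum_jg_jT^jY$. By \eqref{eq_g}, for $\bn\ne\bze$ we obtain
$$
\tilde\psi(\bn)=(e^w)(\bn)+g(\bn\cdot\omega)Y(\bn)=Y(\bn)/V_\bn.
$$
So $V\tilde\psi=Y$ at every lattice point. On the other hand, multiplying \eqref{eq_fix} by $e^w$ gives $Y=(\mu-\ep\Phi)\tilde\psi$. Since $\tilde\psi=e_\bze+O(\ep)$, the last claim follows from uniqueness of the perturbation series.
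\end{proof}

\subsection{Proof of Theorem \ref{th_mero}}
Claim (1) follows from Lemma \ref{lem_fix} if $r\|\varphi\|_1$ is small.

For (2), let $r'=rK_0(\omega)^{-R}$. On the support of $\zeta_k$, we have
$$
|e^{2\pi i\bn\cdot\omega}-1|\ge4\|\bn\cdot\omega\|\ge K_0(\omega)^{-kR}.
$$
Hence $\|w\|_{(r')}\le|s|\,\|\zeta\|_{(r)}\le Cr\|\varphi\|_1$. Decreasing $r$ if necessary, depending only on $f$ and $\|\varphi\|_1$, we get $\|\tilde\psi-1\|_{(r')}\le1/3$. This implies $\|\psi-1\|_{(r')}\le1$, which is (2).

Finally, let $f(x)=\tan\pi x$ and $\Phi=\Delta$. Then $1/F(t)=(\cot\pi t-E)/(1+E^2)$, so that $s=2i/(1+E^2)$ and $g\equiv-1/(E+i)$. With $h=\mu-\ep\varphi$, equation \eqref{eq_fix} becomes $\xi=h(1+g\xi)$. Solving it, we find
$$
s\zeta=\log\Big(1+\frac h{E-i}\Big)-\log\Big(1+\frac h{E+i}\Big).
$$
Let $|\bn|=k\ge1$. Only the term $(-\ep\varphi)^k$ of $h^k$ contributes to $\zeta_k(\bn)$, and the $k$-th convolution power of $\varphi$ is at least $1$ at $\bn$. Therefore,
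$$
|s\zeta_k(\bn)|\ge\frac2k(1+E^2)^{-k/2}|\sin k\pi(1/2-x_0)|.
$$
For almost every $x_0$, the right-hand side is at least $b_1^k$ for all $k$, with some $b_1=b_1(x_0)>0$.

Suppose that the eigenvector series at such a phase does not diverge. Then
$$
w-\log\tilde\psi(\bze)=\log\psi-\log(1+\Gamma)
$$
has finite norm for some positive radius. Since $\log\tilde\psi(\bze)$ is a scalar series, $|w_k(\bn)|\le b_2^k$ for all $\bn\ne\bze$ and some $b_2$. Now \eqref{eq_w} gives $2\pi\|\bn\cdot\omega\|\ge(b_1/b_2)^{|\bn|}$, and hence $\beta(\omega)<\infty$.\qed

\section{An example: monotone potential with a corner}
In this section, $\Phi=\Delta$, and we prove Theorem \ref{th_div}.

\subsection{The class of operators}
For real $a$, let $F_a$ be the $1$-periodic function defined by
$$
F_a(t)=\frac{\sin\pi t}{a+\cos\pi t},\qquad0\le t<1.
$$
Suppose that $|a|<1$. Then $F_a$ has a single pole $t_a\in(0,1)$ on the period, and one-sided derivatives $\pi/(1\pm a)$ at the origin. Put
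$$
x_a=1/2-t_a,\qquad f_a(x)=F_a(x-x_a).
$$
The phase $x_a$ is admissible for all but countably many $a$. On $(0,1)\setminus\{t_a\}$, we have
$$
F_a'=\frac{\pi(1+a\cos\pi t)}{(a+\cos\pi t)^2}\ge\frac\pi2,\qquad\frac{F_a'}{1+F_a^2}=\frac{\pi(1+a\cos\pi t)}{1+2a\cos\pi t+a^2}.
$$
Thus $f_a'\ge1$ and $f_a'\asymp1+f_a^2$, with constants depending on $a$. Fix any $x_0$, and let $E=f_a(x_0)$, $F=f_a-E$. The ratio of $1+f_a^2$ and $1+E^2$, in either order, is at most $2(1+F^2)$. Hence $f_a'\asymp1+E^2$ where $|F|<2$, and $f_a'/F^2\le C(1+E^2)$ where $|F|\ge1$. This verifies the hypothesis in Remark \ref{rem_creg}, uniformly in $x_0$.

\subsection{Passing to a non-negative potential}
At the phase $x_a$, we have $V_\bn=F_a(\bn\cdot\omega)$, so $1/V_\bn$ is an affine function of $a$. By \eqref{eq_rec} and induction, $\lambda_k$ and $\psi_k(\bn)$ are real polynomials in $a$ of degrees at most $k-1$ and $k$, respectively.

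Suppose that the eigenvector series does not diverge for a set of $a\in(-1,1)$ of positive measure. We will deduce that $K(\omega)<\infty$. For some $j$, the closed set
$$
X=\{a\in[-1,1]\colon|\psi_k(\bn)|\le j^k\text{ for all }k,\bn\}
$$
has positive measure. The Remez inequality \cite[Section 5.1]{BE} states that a real polynomial $P$ of degree at most $k$ satisfies $\sup_J|P|\le(4|J|/|X|)^k\sup_X|P|$ for any interval $J\supset X$. Taking $J=[-2,2]$, we see that both series have a positive radius of convergence at $a=2$.

From now on, $a=2$. The function $F_2$ is Lipschitz on $\R$ with constant $\pi$, and
\begin{equation}\label{eq_v2}
\tfrac23\|\bn\cdot\omega\|\le V_\bn\le\min\{1,\pi\|\bn\cdot\omega\|\}.
\end{equation}
Fix $\ep=-\delta$, with $\delta>0$ so small that the sums of the series satisfy
$$
|\mu|\le1,\qquad2d\delta\le1,\qquad\pi(\|\psi\|_1^2-1)\le1/3.
$$
Then $M=V-\delta\Delta-\mu$ is a real symmetric operator with $\|M\|\le3$ and $M\psi=0$. Let $\Psi$ be the operator of convolution with $\psi$. Since $\psi(\bze)=1$, we have $\|\Psi-I\|\le\|\psi\|_1-1\le1/2$.

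\begin{lem}\label{lem_pos}
We have $0\le\Psi^*M\Psi\le2V$. In particular, $M\ge0$.
\end{lem}
\begin{proof}
As in Lemma \ref{lem_pivot}, the entries of $W=\Psi^*M\Psi$ are
$$
W(\bm',\bm)=\sum_\bn\psi(\bn-\bm')(V_\bn-V_{\bn-\bm})\psi(\bn-\bm).
$$
The term with $\bm'=\bn=\bm$ equals $V_\bm$. Since $|V_\bn-V_{\bn-\bm}|\le\pi\|\bm\cdot\omega\|$, the remaining terms give
$$
\sum_{\bm'}|(W-V)(\bm',\bm)|\le\pi\|\bm\cdot\omega\|(\|\psi\|_1^2-1)\le V_\bm/2.
$$
The matrix $W-V$ is symmetric, so this implies $-V/2\le W-V\le V/2$. The last claim follows because $\Psi$ is invertible.
\end{proof}

\subsection{Two evaluations of a determinant}
Let $S\ni\bze$ be finite and connected, with $l=|S|-1\ge1$. Consider the non-negative quadratic form on $\R^{S\setminus\{\bze\}}$ given by
$$
Q(v)=\inf\{\langle Mu,u\rangle\colon u\in\ell^2(\Z^d;\R),\ u(\bze)=0,\ u|_{S\setminus\{\bze\}}=v\}.
$$
Enumerate $S$ as $\bn_0=\bze,\bn_1,\ldots,\bn_l$ in any order. Completing squares successively in the variables $v(\bn_l),\ldots,v(\bn_1)$, we obtain
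$$
\det Q=\prod_{j=1}^l\capa_j,\qquad\capa_j=\inf\{\langle Mu,u\rangle\colon u(\bn_j)=1,\ u(\bn_0)=\ldots=u(\bn_{j-1})=0\}.
$$

First, choose the enumeration in which $\|\bn_j\cdot\omega\|$ is non-decreasing. The restriction of $\Psi$ to $\{\bn_0,\ldots,\bn_j\}$ has an inverse of norm at most $2$. Hence there is a vector $v$ supported on this set, with $\|v\|_2\le2$, such that $u=\Psi v$ satisfies the constraints in $\capa_j$. By Lemma \ref{lem_pos} and \eqref{eq_v2},
$$
\capa_j\le2\langle Vv,v\rangle\le8\pi\|\bn_j\cdot\omega\|.
$$

Second, choose an enumeration in which each $\bn_j$, $j\ge1$, is adjacent to an earlier point $\bn_i$. This is possible because $S$ is connected. The off-diagonal entries of $M$ are non-positive, so replacing $u$ by $|u|$ does not increase $\langle Mu,u\rangle$. We may therefore assume $u\ge0$. Then $u(\bn_i)=0$ and $u(\bn_j)=1$ imply $(Mu)(\bn_i)\le-\delta$. Since $0\le M\le3$, we have $\langle Mu,u\rangle\ge\|Mu\|_2^2/3$. Thus $\capa_j\ge\delta^2/3$.

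Comparing the two evaluations of $\det Q$, we get
$$
\prod_{\bn\in S\setminus\{\bze\}}\|\bn\cdot\omega\|\ge\Big(\frac{\delta^2}{24\pi}\Big)^{|S|-1}.
$$
Hence $K(\omega)\le24\pi/\delta^2$, which proves Theorem \ref{th_div}.\qed

\section{The arithmetic condition}
We prove the three parts of Proposition \ref{prop_arith} in turn.

\subsection{Bryuno frequencies}
The following is the usual counting argument of Siegel and Bryuno. Let $S\ni\bze$ be connected, with $l=|S|-1$. Traversing a spanning tree, we obtain a walk from $\bze$ of length at most $2l$ that visits every point of $S$. Any two distinct points with $\|\bn\cdot\omega\|<\alpha_j/2$ are more than $2^j$ apart, and the origin is such a point. Hence $S\setminus\{\bze\}$ contains at most $2^{1-j}l$ of them. Grouping the points according to $\alpha_{j+1}/2\le\|\bn\cdot\omega\|<\alpha_j/2$, we get
$$
\log K(\omega)\le\log(2/\alpha_0)+\sum_{j\ge0}2^{1-j}\log(2/\alpha_{j+1})<\infty.\eqno\qed
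$$

\subsection{The one-dimensional case}
Let $d=1$ and $K_0=K_0(\omega)<\infty$. Connected sets are intervals, so it suffices to prove that $\sum_{n=1}^N\log(1/\|n\omega\|)\le CN$ for all $N$. Choose consecutive continued fraction denominators of $\omega$ with $q\le N<q'$. Then
$$
\|n\omega\|\ge\|q\omega\|\ge K_0^{-q}\quad(1\le n\le N),\qquad\|n\omega\|\ge\frac1{2q}\quad(1\le n<q).
$$
Split $\{1,\ldots,N\}$ into at most $2N/q$ blocks of at most $q$ consecutive integers. Within a block, the points $n\omega\bmod1$ are $1/(2q)$-separated. On either side of zero, the closest point contributes at most $q\log K_0$ to the sum, and the $(j+1)$-th closest contributes at most $\log(2q/j)$. Since $\sum_{j=1}^q\log(2q/j)\le q\log(2e)$, each block contributes at most $2q\log(2eK_0)$. Thus $K(\omega)\le(2eK_0)^4$. The converse follows from $K_0\le K$.\qed

\subsection{Accumulation of scales for $d\ge2$}
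Let $\omega_1$ have continued fraction denominators satisfying
$$
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad a_{k+1}=\lceil e^{q_k/k}\rceil\quad(k\ge1).
$$
Then $\beta(\omega_1)=0$ and $\log q_{k+1}\ge q_k/k$. By the Borel--Cantelli lemma, we can choose $\omega_2,\ldots,\omega_d$ so that $\|\bn\cdot\omega\|\ge c|\bn|^{-d-1}$ whenever $(n_2,\ldots,n_d)\ne0$, and $\|j\omega_2\|\ge cj^{-2}$ for $j\ge1$. In particular, $\beta(\omega)=0$. For each $h\ge1$, the number $\omega_2$ has a continued fraction denominator between $ch^{1/2}$ and $h$. Therefore,
\begin{equation}\label{eq_dense}
\min_{0\le j\le h}\|t+j\omega_2\|\le Ch^{-1/2}\quad\text{for every }t\in\R.
\end{equation}

Let $\bb_1,\bb_2$ be the first two coordinate vectors, and let $\bn\in\Z^d$ have $n_1\ge0$. A {\it $k$-walk from $\bn$} is a nearest-neighbor walk from $\bn$ to $\bn+q_k\bb_1$ with some marked points, whose first coordinates are distinct and lie strictly between $n_1$ and $n_1+q_k$. Its {\it gain} is the sum of $\log(1/\|\bm\cdot\omega\|)$ over the marked points $\bm$.

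For $k\ge k_0$, with $k_0$ large, we construct from every such $\bn$ a $k$-walk of length at most $A_kq_k$ and gain at least $B_kq_k$. We start from straight walks without marked points, so that $A_{k_0}=1$ and $B_{k_0}=0$.

Write $Q=q_{k+1}$. To build a $(k+1)$-walk, divide $a_{k+1}$ steps by $q_k\bb_1$ into at most $3Q^{1/2}$ groups, each consisting of at most $Q^{1/2}$ steps. For each group, do the following.
\begin{itemize}
\item Move by $j\bb_2$, with $0\le j\le Q^{1/4}$, to a point $\bm$ with $\|\bm\cdot\omega\|\le CQ^{-1/8}$. This is possible by \eqref{eq_dense}.
\item Perform each step of the group along a $k$-walk. Keep its marked points, and also mark its endpoint.
\item Move back by $-j\bb_2$.
\end{itemize}
Finish with $q_{k-1}$ unit steps along $\bb_1$.

Since $\|q_k\omega_1\|\le1/Q$, every newly marked point $\bm$ satisfies $\|\bm\cdot\omega\|\le CQ^{-1/8}+Q^{-1/2}\le Q^{-1/9}$. It therefore adds at least $q_k/(9k)$ to the gain. The moves along $\bb_2$ have total length at most $6Q^{3/4}$. Hence we may take
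$$
A_{k+1}=A_k+6q_{k+1}^{-1/4},\qquad B_{k+1}=\Big(1-\frac{q_{k-1}}{q_{k+1}}\Big)\Big(B_k+\frac1{9k}\Big).
$$
The series $\sum q_{k+1}^{-1/4}$ and $\sum q_{k-1}/q_{k+1}$ converge, whereas $\sum1/k$ diverges. Thus $A_k$ is bounded and $B_k\to\infty$. Taking for $S$ in \eqref{eq_K} the set of points visited by the $k$-walk from $\bze$, we obtain $\log K(\omega)\ge B_k/A_k\to\infty$.\qed

\begin{rem}
For these frequencies, Corollary \ref{cor_loc} gives convergence and localization for every meromorphic $f$ with $f'>0$, while the series for almost every $f_a$ diverges at the corner. Theorem \ref{th_div} makes no assertion about the spectral type of the operators with potential $f_a$, and we leave that question open.
\end{rem}

\end{document}
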